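# Campanato estimates for the generalized Stokes system up to a no-slip boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diening, Kaplický and Schwarzacher proved interior BMO and Campanato estimates for the stress and pressure of the planar generalized Stokes system. We prove these estimates up to a no-slip boundary of class $C^{1,\mu}$, for all their constitutive laws, including the degenerate power laws with any exponent in $(1,\infty)$. We also prove them in every dimension for power laws with exponent near $2$. An explicit example shows that, for general laws, even the interior estimate is false in dimensions $n\ge3$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded $C^{1,\mu}$ domain, $0<\mu\le1$. Let $\mathbb S$ denote the symmetric $n\times n$ matrices and $Du$ the symmetric gradient. For $G:\Omega\to\mathbb S$ we consider
$$-\operatorname{div}A(Du)+\nabla\pi=-\operatorname{div}G,\quad \operatorname{div}u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.\tag{1.1}$$

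Fix $1<p\le2\le q<\infty$ and $L\ge1$. A *law* is a map $A:\mathbb S\to\mathbb S$ with $A(0)=0$, together with a function $a:(0,\infty)\to(0,\infty)$, such that:

* **(A1)** $t^{2-p}a(t)$ is nondecreasing and $t^{2-q}a(t)$ is nonincreasing.
* **(A2)** For $P\ne Q$,
$$(A(P)-A(Q)):(P-Q)\ge L^{-1}a(|P|+|Q|)|P-Q|^2,\qquad |A(P)-A(Q)|\le La(|P|+|Q|)|P-Q|.$$

We will also use almost monotonicity:

* **(A3)** Either $a(s)\le La(t)$ for all $s\le t$, or $a(t)\le La(s)$ for all $s\le t$.

Put $\varphi(t)=\int_0^t sa(s)\,ds$. The assumptions of [DKS] imply (A1)–(A3) with $a(t)=\varphi'(t)/t$. The model is
$$A(P)=(\kappa+|P|)^{m-2}P,\qquad \kappa\ge0,\quad 1<m<\infty.\tag{1.2}$$
A solution is a distributional solution with $u\in W_0^{1,\varphi}$ and $\pi\in L^{\varphi^*}$. We always assume $G\in L^{p'}$.

For $\varepsilon\le1/2$, call $A$ *$\varepsilon$-Newtonian* if $A(P)=a(|P|)P$, with $t^\varepsilon a(t)$ nondecreasing and $t^{-\varepsilon}a(t)$ nonincreasing. Such an $A$ is a law with $p=3/2$, $q=5/2$ and an absolute constant $L$, and we use these values for it. The law (1.2) is $\varepsilon$-Newtonian if $|m-2|\le\varepsilon$.

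### Previous results

*Interior estimates in the plane.* The main theorem of [DKS] says that BMO or $C^{0,\beta}$ regularity of $G$, for $\beta$ below a positive threshold, passes locally to $A(Du)$ and $\pi$. Ma, Zhang and Zhou [MZZ] later proved interior potential estimates. The extension to the boundary is raised at the end of [DKS].

*Boundary estimates.* Mácha and Schwarzacher [MS] obtained the planar extension for perfect slip conditions, on domains of class at least $C^{1,1}$. They use reflection, which is unavailable for no-slip conditions. For no-slip conditions, Kaplický, Málek and Stará [KMS] constructed planar $C^{1,\alpha}(\overline\Omega)$ solutions, allowing convection, for nondegenerate laws with $m>3/2$ and forces in $L^s$, $s>2$. Sobolev and integrability estimates are in [BR, BC]. Global Campanato estimates for the $p$-Laplace system, which has neither pressure nor symmetric gradient, are in [BCDS].

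*Higher dimensions.* For $n\ge3$ the required regularity is stated as open in [DKS] and [MZZ]. Known results include a bounded range of $L^s$ estimates [DK]. Hölder gradients are known for small data with $\kappa>0$ [CG], and for a modified system with the full gradient [CM].

### New results

Write $\Omega_r(x)=\Omega\cap B_r(x)$, let $\langle f\rangle_U$ be the mean of $f$ over $U$, and set
$$\operatorname{osc}_s(f;U)=\big\langle|f-\langle f\rangle_U|^s\big\rangle_U^{1/s},\qquad [f]_\omega=\sup_{x\in\Omega,\ r>0}\frac{\operatorname{osc}_1(f;\Omega_r(x))}{\omega(r)}.$$
Here $\omega>0$ is nondecreasing and satisfies $\omega(tr)\le c_\omega t^\beta\omega(r)$ for $t\ge1$. The choices $\omega=1$ and $\omega=r^\beta$ give BMO and $C^{0,\beta}(\overline\Omega)$.

**Theorem 1.** There are $\alpha=\alpha(p,q,L)\in(0,1]$ and $\varepsilon(n,\beta)>0$ with the following property. Let $0\le\beta\le\mu$, and assume one of:

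* **(I)** $n=2$, the law satisfies (A1)–(A3), and $\beta<\alpha$;
* **(II)** $n\ge2$, $\beta<1$, and the law is $\varepsilon(n,\beta)$-Newtonian.

Then every solution of (1.1) satisfies
$$[A(Du)]_\omega+[\pi]_\omega\le C[G]_\omega.\tag{1.3}$$
In particular, if $\beta>0$ and $G\in C^{0,\beta}(\overline\Omega)$, then $A(Du),\pi\in C^{0,\beta}(\overline\Omega)$ and $\nabla u\in C^{0,\beta/(q-1)}(\overline\Omega)$.

There is also a local form. If the equations and the boundary condition hold only within $B_R(x)$, where $x\in\Omega$ and $R\le R_0$, then for $r\le R$
$$\operatorname{osc}_1(A(Du);\Omega_r(x))+\operatorname{osc}_1(\pi;\Omega_r(x))\le C\omega(r)\Big([G]_\omega+\frac{\Lambda}{\omega(R)}\Big),\tag{1.4}$$
where $\Lambda=\varphi'\big(\varphi^{-1}(\langle\varphi(|Du|)\rangle_{\Omega_R(x)})\big)$. The constants $C,R_0$ depend only on $n,p,q,L,\beta,c_\omega,\mu,\Omega$.

The next theorem answers the question in [DKS, Remark 3.12] about forces in the Lorentz space $L^{2,1}$ in the plane, and does so up to the boundary.

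**Theorem 2.** Assume (I) or (II) with $\beta=0$. For almost every $x\in\Omega$,
$$|A(Du)(x)|+|\pi(x)-\langle\pi\rangle_\Omega|\le C\int_0^{2\operatorname{diam}\Omega}\operatorname{osc}_{p'}(G;\Omega_r(x))\,\frac{dr}r.\tag{1.5}$$
If the right-hand side of (1.1) is $f\in L^{n,1}(\Omega)$, then $A(Du),\pi\in C(\overline\Omega)$, and the left side of (1.5) is at most $C\|f\|_{L^{n,1}}$.

For $n\ge3$ some restriction on the law is necessary.

**Theorem 3.** For every $n\ge3$ there are a law with $a\equiv1$ and a pair $(u,\pi)\in W^{1,2}_{\rm loc}\times L^2_{\rm loc}$ solving the system in $\mathbb R^n$ with $G=0$, such that $A(Du)\notin\mathrm{BMO}(B_1)$.

The constants $\alpha$ and $\varepsilon$ are not explicit. The case of (1.2) with $n\ge3$ and $m$ far from $2$ is not decided here.

**Method.** At a flat no-slip boundary, difference quotients give the natural second-order estimate only in tangential directions. We never estimate normal derivatives. Instead we show that, at each scale, either the tangential energy controls the excess, or the solution is close to a Couette–Poiseuille flow and the excess decays. In the plane the tangential energy is scale invariant, so this alternative can be summed over all scales, in the spirit of Widman's hole filling. This gives a Liouville theorem. We then conclude by blow-up, following Simon's approach to Schauder estimates [Si].

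## 2. Preliminaries

Constants in $\lesssim$ and $\approx$ depend only on $n,p,q,L$. We write $\xi\odot\zeta$ for the symmetric part of $\xi\otimes\zeta$.

### Shifted functions

As in [DE], set
$$g_Q(t)=ta(|Q|+t),\qquad \varphi_Q(t)=\int_0^tg_Q,$$
$$F(P,Q)=(A(P)-A(Q)):(P-Q),\qquad V(P)=a(|P|)^{1/2}P.$$
By (A1),
$$s^{p-1}g_Q(t)\le g_Q(st)\le s^{q-1}g_Q(t)\qquad(s\ge1).\tag{2.1}$$

If $b$ satisfies (A1), then $P\mapsto b(|P|)P$ satisfies (A2) with $b$ in place of $a$ and $L=L(p,q)$. For smooth $b$ this is in [DE], and the general case follows by mollifying $s\mapsto\log b(e^s)$. Apply this with $b=a^{1/2}$, and use (A2) and $|P|+|Q|\approx|Q|+|P-Q|$. We obtain
$$|A(P)-A(Q)|\approx g_Q(|P-Q|),\qquad F(P,Q)\approx\varphi_Q(|P-Q|)\approx|V(P)-V(Q)|^2.\tag{2.2}$$
Since $F$ is symmetric and one of $|P-P'|$, $|Q-P'|$ is at least $|P-Q|/2$, it follows that
$$F(P,Q)\lesssim F(P,P')+F(P',Q).\tag{2.3}$$

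### Korn and pressure inequalities

Let $\psi(t)=\int_0^t\psi'$, where $\psi'$ is positive on $(0,\infty)$ and satisfies (2.1). Then $\psi$ and its conjugate $\psi^*$ are uniformly doubling, $\psi^*(\psi'(t))\approx\psi(t)\approx t\psi'(t)$, and
$$\psi^*(st)\le\max(s^{q'},s^{p'})\,\psi^*(t).\tag{2.4}$$

On a bounded John domain $U$ the following hold, with constants depending only on $n,p,q$ and the John constant. The first is [DRS, Theorem 6.13]. The second is the dual form of the Bogovskiĭ estimate [DRS, Theorem 6.6].

* **(K)** $\int_U\psi(|\nabla w-\langle\nabla w\rangle_U|)\le C\int_U\psi(|Dw-\langle Dw\rangle_U|)$.
* **(P)** If $\operatorname{div}(T-\pi I)=0$ in $U$, then $\int_U\psi^*(|\pi-\langle\pi\rangle_U|)\le C\int_U\psi^*(|T|)$.

The corresponding inequalities hold for the Luxemburg norms $\|\cdot\|_\psi$ and $\|\cdot\|_{\psi^*}$.

On a fixed ball $B$, (K) and Poincaré's inequality give $\|\nabla w\|_\psi\le C(\|Dw\|_\psi+\|w\|_\psi)$. They also give $\|w\|_\psi+\|\nabla w\|_\psi\le C\|Dw\|_\psi$ if $w$ is orthogonal to the rigid motions on a fixed ball $B'\subset B$, for instance if $w$ vanishes there. We refer to these consequences as (K) too.

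### Normalization

Given $Q\in\mathbb S$ and $\lambda>0$, put
$$\tilde A(P)=\frac{A(Q+\lambda P)-A(Q)}{g_Q(\lambda)},\qquad \tilde a(t)=\frac{a(|Q|+\lambda t)}{a(|Q|+\lambda)},\qquad \psi(t)=\frac{\varphi_Q(\lambda t)}{\lambda g_Q(\lambda)}.\tag{2.5}$$
Let $\tilde F$ be formed from $\tilde A$ as $F$ is from $A$. Then $\psi'(t)=t\tilde a(t)$ satisfies (2.1), $\psi'(1)=1$, $\tilde F$ satisfies (2.3), and
$$|\tilde A(P)|\approx\psi'(|P|),\qquad \tilde F(P,0)\approx\psi(|P|).\tag{2.6}$$

## 3. Compactness

In this section $(A_k,a_k)$ are laws with the same $p,q,L$, normalized by (2.5) with arbitrary $Q_k,\lambda_k$.

**Lemma 4.** Along a subsequence, $\tilde A_k\to A_\infty$, $\psi_k\to\psi$, $\psi_k'\to\psi'$ and $\psi_k^*\to\psi^*$ locally uniformly. Moreover,
$$A_\infty(P)=B(Q_*+P)-B(Q_*),$$
where $(B,b)$ is a law with constants $p,q,L'=2^{q-p}L$, and $Q_*$ is either $0$ or $\lim Q_k/\lambda_k$. If all $a_k$ satisfy (A3), so does $b$. If $A_k$ is $\varepsilon_k$-Newtonian with $\varepsilon_k\to0$, then $A_\infty(P)=P$ and $\psi(t)=t^2/2$.

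*Proof.* Suppose first that $Q_k/\lambda_k\to Q_*$. The pairs
$$B_k(P)=\frac{A_k(\lambda_kP)}{g_{Q_k}(\lambda_k)},\qquad b_k(t)=\frac{a_k(\lambda_kt)}{a_k(|Q_k|+\lambda_k)}$$
are laws with constants $p,q,L$, and $b_k(1+|Q_k|/\lambda_k)=1$. By (A1), the functions $\log b_k$ are locally bounded and equi-Lipschitz on $(0,\infty)$. By (A2), the $B_k$ are locally equi-Hölder with exponent $p-1$. Arzelà–Ascoli gives a limit $(B,b)$, and all conditions pass to the limit. In the $\varepsilon_k$-Newtonian case, $b\equiv1$ and $B(P)=P$.

Otherwise we may assume $|Q_k|/\lambda_k\to\infty$. Then $\tilde a_k\to1$. Uniformly for bounded $P,P'$, the limit points of
$$\frac{a_k(|Q_k+\lambda_kP|+|Q_k+\lambda_kP'|)}{a_k(|Q_k|+\lambda_k)}$$
lie in $[2^{p-2},2^{q-2}]$. So a subsequence of $\tilde A_k$ converges to a law with $b\equiv1$ and constant $L'$, and we take $Q_*=0$. In the $\varepsilon_k$-Newtonian case,
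$$\tilde A_k(P)=\frac{a_k(|Q_k+\lambda_kP|)}{a_k(|Q_k|+\lambda_k)}P+\frac{a_k(|Q_k+\lambda_kP|)-a_k(|Q_k|)}{a_k(|Q_k|+\lambda_k)}\,\frac{Q_k}{\lambda_k}.$$
The first term tends to $P$, and the second is $O(\varepsilon_k|P|)$.

In both cases the increasing functions $\psi_k'$ converge pointwise to an increasing homeomorphism of $[0,\infty)$. This gives the remaining convergences. ∎

Let $F_\infty$ be formed from $A_\infty$. It is positive off the diagonal, and (2.6) passes to the limit.

From now on $\mathbb H$ is $\mathbb R^n$ or $\{x_n>0\}$, and $\mathbb H_R=\mathbb H\cap B_R$. A *flat solution* in $\mathbb H_R$ is a finite-energy solution there with $G=0$ which vanishes on $B_R\cap\partial\mathbb H$. We extend it by zero to $B_R$.

Fix $R\ge1$. We consider two situations.

* $\mathbb H=\mathbb R^n$, $U_k=B_R$, and $w_k\in W^{1,\psi_k}(B_R)$ is orthogonal to the rigid motions on $B_1$.
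* $\mathbb H=\{x_n>0\}$ and $U_k=B_R\cap\{x_n>h_k(x')\}$, where $h_k(0)=0$ and $\nabla h_k\to0$ uniformly. The function $w_k\in W^{1,\psi_k}(B_R)$ vanishes outside $U_k$.

**Lemma 5.** Let $E_k:U_k\to\mathbb S$ be trace-free and let $G_k:U_k\to\mathbb S$. Suppose that
$$\operatorname{div}(\tilde A_k(E_k)-G_k-\pi_kI)=0\quad\text{in }U_k,$$
$$\sup_k\int_{U_k}\psi_k(|E_k|)<\infty,\qquad \|E_k-Dw_k\|_{L^\infty(U_k)}+\|G_k\|_{L^{p'}(U_k)}\to0.$$
Extend $E_k$ by zero. Then, along a subsequence, $E_k\to Dw$ almost everywhere, where $w\in W^{1,\psi}(B_R)$ is a flat solution for $A_\infty$. Moreover, for $P\in\mathbb S$ and $\rho<R$,
$$\int_{U_k\cap B_\rho}\tilde F_k(E_k,P)\to\int_{\mathbb H_\rho}F_\infty(Dw,P).\tag{3.1}$$

*Proof. Weak limits.* For large $k$ the $U_k$ are uniformly John. By (K), the integrals $\int_{B_R}\psi_k(|w_k|)+\psi_k(|\nabla w_k|)$ are bounded. By (2.4), $\|G_k\|_{\psi_k^*}\to0$. Normalize $\pi_k$ to have mean zero. By (P), both $\pi_k$ and $\sigma_k=\tilde A_k(E_k)-G_k-\pi_kI$ are bounded in $L^{\psi_k^*}$. Extend these fields by zero.

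Along a subsequence, $w_k\to w$ weakly in $W^{1,p}$ and almost everywhere, and $\pi_k\rightharpoonup\pi$ in $L^{q'}$. The field $w$ is divergence-free and vanishes outside $\mathbb H$. For every bounded matrix field $Z$,
$$\int \big(Z:\nabla w-\psi^*(|Z|)\big)\le\liminf_k\int\psi_k(|\nabla w_k|).$$
Hence $w\in W^{1,\psi}$. In the same way $\pi\in L^{\psi^*}$.

Also $|\nabla\psi_k(|w_k|)|\lesssim\psi_k(|w_k|)+\psi_k(|\nabla w_k|)$. Thus $\psi_k(|w_k|)$ is bounded in $W^{1,1}(B_R)$, and therefore equi-integrable.

*Strong convergence.* Let $0\le\eta\in C_c^\infty(B_R)$, with support $K$. For small $\delta>0$ let $\zeta$ be the mollification of $w(\cdot-\delta e_n)$ at scale $\delta/2$. Near $K$ it is smooth and divergence-free, and it tends to $w$ in $W^{1,\psi}$ as $\delta\to0$. In the half-space case it vanishes for $x_n\le\delta/2$.

For large $k$, therefore, $\eta(w_k-\zeta)$ is an admissible test function. Since $E_k-D\zeta$ is trace-free,
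$$\begin{aligned}\int\eta\tilde F_k(E_k,D\zeta)&=\int\eta\big(\sigma_k+G_k-\tilde A_k(D\zeta)\big):(E_k-D\zeta)\\&=-\int\sigma_k:\big((w_k-\zeta)\otimes\nabla\eta\big)-\int\eta\tilde A_k(D\zeta):(E_k-D\zeta)+o(1)\end{aligned}$$
as $k\to\infty$.

The first term is at most $C\|w_k-\zeta\|_{L^{\psi_k}(K)}$, and $\int_K\psi_k(|w_k-\zeta|)\to\int_K\psi(|w-\zeta|)$ by Vitali's theorem. The second term tends to $-\int\eta A_\infty(D\zeta):(Dw-D\zeta)$. Both limits vanish as $\delta\to0$. Hence
$$\lim_{\delta\to0}\limsup_{k\to\infty}\int\eta\tilde F_k(E_k,D\zeta)=0.\tag{3.2}$$

The fields $E_k$ and $D\zeta$ are bounded in $L^1(K)$, uniformly in $k$ and $\delta$. The $\tilde F_k$ are uniformly positive on compact sets off the diagonal. So (3.2) gives $E_k\to Dw$ locally in measure, and almost everywhere along a subsequence.

By (2.3), $\psi_k(|E_k|)\lesssim\tilde F_k(E_k,D\zeta)+\psi_k(|D\zeta|)$. With (3.2), this shows that $\psi_k(|E_k|)$ is equi-integrable on $B_\rho$, and Vitali's theorem gives (3.1). Finally, $\tilde A_k(E_k)$ is bounded in $L^{q'}$ and converges almost everywhere to $A_\infty(Dw)$. So the equation passes to the limit. ∎

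## 4. Decay at a flat boundary

Let $\mathcal S(\mathbb R^n)$ be the trace-free matrices in $\mathbb S$. For the half-space, let
$$\mathcal S(\mathbb H)=\{\xi\odot e_n:\ \xi\perp e_n\}$$
be the simple shears. Each $Q\in\mathcal S(\mathbb H)$ equals $D\ell_Q$ for a linear flat solution $\ell_Q$, namely $Qx$ or $x_n\xi$ respectively.

Let $\nabla'$ be the full gradient if $\mathbb H=\mathbb R^n$, and the tangential gradient otherwise. For a flat solution $u$ define
$$\mathcal E(r)=\min_{Q\in\mathcal S(\mathbb H)}\langle F(Du,Q)\rangle_{\mathbb H_r}.$$

If $\mathcal E(r)>0$, we *normalize on $\mathbb H_r$* as follows. Take a minimizer $Q$, define $\lambda$ by $\varphi_Q(\lambda)=\langle\varphi_Q(|Du-Q|)\rangle_{\mathbb H_r}$, and put $w=(u-\ell_Q)/\lambda$. If $\mathbb H=\mathbb R^n$, also subtract a rigid motion, so that $w$ is orthogonal to the rigid motions on $B_1$. Then $w$ is a flat solution for $\tilde A$, and
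$$\langle\psi(|Dw|)\rangle_{\mathbb H_r}=\psi(1)\le1,\qquad \lambda g_Q(\lambda)\approx\mathcal E(r).$$

The next lemma is a shifted form of the usual tangential difference-quotient estimate; compare [DK, BR].

**Lemma 6.** Under (A1)–(A3), every flat solution in $\mathbb H_{4R}$ satisfies
$$\int_{\mathbb H_R}|\nabla'V(Du)|^2\lesssim R^{n-2}\mathcal E(4R).$$

*Proof.* We may assume $R=1$ and $\mathcal E(4)>0$. Normalize on $\mathbb H_4$. Let $S=\tilde A(Dw)$, and let $\sigma=S-\tilde\pi I$ be the divergence-free stress, with $\tilde\pi$ of mean zero. By (K) and (P), $\|\nabla w\|_\psi+\|\sigma\|_{\psi^*}\lesssim1$ on $\mathbb H_4$.

Let $e$ be one of the coordinate directions in $\nabla'$, let $0<t<1/2$, and write $\tau v=v(\cdot+te)-v$. Put
$$f=\tau S:\tau Dw,\qquad T(\rho)^2=\int_{\mathbb H_\rho}f,\qquad Z=1+|Dw|+|Dw(\cdot+te)|.$$
On $\mathbb H_2$ we have $\int\psi(Z)\lesssim1$ and $\|\tau w\|_\psi\lesssim t$.

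For $1\le r<\rho\le2$, take a standard cutoff $\eta$ between $B_r$ and $B_\rho$. Testing $\operatorname{div}\tau\sigma=0$ with $\eta\,\tau w$ gives, for any constant $c$,
$$T(r)^2\le-\int(\tau\sigma-cI):(\tau w\otimes\nabla\eta).\tag{4.1}$$
We may assume $T(\rho)>0$. Note that $|Du|+|Du(\cdot+te)|\le2(|Q|+\lambda Z)$.

*Case 1: $a$ is almost increasing.* Then (A2) gives $|\tau S|^2\lesssim\tilde a(Z)f$. For $y=\psi'(z)$ we have $\psi^*(y)\le z^2\tilde a(z)=y^2/\tilde a(z)$. Distinguishing $z\le Z$ from $z>Z$ yields
$$\psi^*(y)\lesssim\psi(Z)+y^2/\tilde a(Z).$$
Taking $y=|\tau S|/T(\rho)$ and integrating, we get $\|\tau S\|_{L^{\psi^*}(\mathbb H_\rho)}\lesssim T(\rho)$. By (P), the same bound holds for $\tau\sigma-cI$ with a suitable $c$. So (4.1) gives
$$T(r)^2\lesssim \frac{t\,T(\rho)}{\rho-r}.$$

*Case 2: $a$ is almost decreasing.* Then $\tilde a(Z)|\tau Dw|^2\lesssim f$, and $\psi(z)\lesssim\psi(Z)+\tilde a(Z)z^2$ for all $z\ge0$. Taking $z=|\tau Dw|/T(\rho)$ and using (K), we get $\|\nabla\tau w\|_{L^\psi(\mathbb H_\rho)}\lesssim T(\rho)+t$. In (4.1) take $c=0$ and move the difference off $\sigma$. This gives
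$$T(r)^2\lesssim t\,\|\sigma\|_{\psi^*}\|\partial_e(\tau w\otimes\nabla\eta)\|_\psi\lesssim\frac{t\,T(\rho)}{\rho-r}+\frac{t^2}{(\rho-r)^2}.$$

In both cases $T(r)^2\le\frac12T(\rho)^2+Ct^2(\rho-r)^{-2}$. The standard iteration lemma [Gi, Lemma 6.1] gives $T(1)^2\lesssim t^2$. By (2.2), this means $\int_{\mathbb H_1}|\tau V(Du)|^2\lesssim t^2\mathcal E(4)$. Let $t\to0$. ∎

The following lemma replaces an estimate of the normal derivatives.

**Lemma 7.** Let $n=2$ and assume (A1)–(A3). There are $\theta,\delta\in(0,1/4]$, depending only on $p,q,L$, such that every flat solution in $\mathbb H_{4r}$ satisfies
$$\mathcal E(\theta r)\le\frac12\mathcal E(r)+\frac1\delta\int_{\mathbb H_r\setminus B_{\delta r}}|\nabla'V(Du)|^2.$$

*Proof.* By scaling, take $r=1$. Fix $\theta$, to be chosen below. Suppose that for every large $k$ the inequality fails with $\delta=1/k$, for some law $A_k$ and solution $u_k$. We may assume that $\mathbb H$ is the same for all $k$. Since $\mathcal E_k(\theta)\le\theta^{-2}\mathcal E_k(1)$, we have
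$$\mathcal E_k(\theta)>\tfrac12\mathcal E_k(1)>0,\qquad \int_{\mathbb H_1\setminus B_{1/k}}|\nabla'V_k(Du_k)|^2\le\frac{\mathcal E_k(1)}{k\theta^2}.\tag{4.2}$$

Normalize on $\mathbb H_1$ and apply Lemma 5 with $E_k=Dw_k$. By Fatou's lemma the limit satisfies $\langle\psi(|Dw|)\rangle_{\mathbb H_1}\le1$. For compact $K\subset\mathbb H_1\setminus\{0\}$, a direction $e$ in $\nabla'$ and small $t$, (2.2) and (4.2) give
$$\int_K\tilde F_k\big(Dw_k(\cdot+te),Dw_k\big)\to0.$$
By Fatou's lemma again, $\nabla'Dw=0$ in $\mathbb H_1\setminus\{0\}$.

We claim that there is $P\in\mathcal S(\mathbb H)$ with
$$\langle F_\infty(Dw,P)\rangle_{\mathbb H_\theta}\lesssim\theta.\tag{4.3}$$
If $\mathbb H=\mathbb R^2$, then $Dw$ is constant and the claim is clear.

In the half-plane case, the zero extension of $Dw$ depends only on $x_2$ in $B_1$. Hence $\partial_1w$ is a rigid motion in $B_1$. It vanishes on the lower half of $B_1$, so $\partial_1w=0$. Incompressibility then gives $w_2=0$. Thus $Dw=E(x_2)$ takes values in $\mathcal S(\mathbb H)$.

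For $S=A_\infty(E)$ the equations read $S_{12}'=\partial_1\pi$ and $S_{22}'=\partial_2\pi$. Therefore $S_{12}''=0$, and
$$S_{12}=c_0+c_1x_2,\qquad |c_0|+|c_1|\lesssim\int_{\mathbb H_1}|S|\lesssim1.$$
For shears $P,P'$ we have
$$F_\infty(P,P')=2\big(A_\infty(P)-A_\infty(P')\big)_{12}(P-P')_{12}.$$
Taking $P'=0$ gives $\psi(|E|)\lesssim|E|$, so $|E|\lesssim1$. The same identity then gives $F_\infty(E(s),E(t))\lesssim|s-t|$ for almost all $s,t$. Choosing $P=E(t)$ for a suitable $t\in(0,\theta)$ proves (4.3).

The matrix $Q_k+\lambda_kP$ is admissible in $\mathcal E_k(\theta)$. So (3.1) and (4.3) yield
$$\limsup_k\frac{\mathcal E_k(\theta)}{\mathcal E_k(1)}\le C_0\theta,\qquad C_0=C_0(p,q,L).$$
If $\theta<1/(2C_0)$, this contradicts (4.2). ∎

**Proposition 8.** Let $n=2$ and assume (A1)–(A3). There is $\gamma=\gamma(p,q,L)>0$ such that every flat solution in $\mathbb H_R$ satisfies
$$\mathcal E(r)\lesssim(r/R)^\gamma\,\mathcal E(R)\qquad(0<r\le R).$$

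*Proof.* Put $\mathcal E_j=\mathcal E(\theta^jR)$. The annuli $B_{\theta^jR}\setminus B_{\delta\theta^jR}$ have bounded overlap. For $k\ge1$, sum Lemma 7 over $r=\theta^jR$ with $k\le j\le J$, absorb the terms $\frac12\mathcal E_j$, and let $J\to\infty$. Together with Lemma 6 this gives
$$\Sigma_k:=\sum_{j\ge k}\mathcal E_j\lesssim\mathcal E_k+\int_{\mathbb H_{\theta^kR}}|\nabla'V(Du)|^2\lesssim\mathcal E_{k-1}=\Sigma_{k-1}-\Sigma_k.$$
Thus $\Sigma_k\le\frac C{C+1}\Sigma_{k-1}$ and $\Sigma_0\lesssim\mathcal E_0$, which proves the decay. ∎

We now fix
$$\alpha=\min\{1,\ \gamma(p,q,L')/p'\}.$$

**Corollary 9 (Liouville theorem).** Let $A_\infty,\psi$ come from Lemma 4, with all $Q_k\in\mathcal S(\mathbb H)$. Let $w$ be a flat solution for $A_\infty$ in every $\mathbb H_R$, with
$$\langle\psi(|Dw|)\rangle_{\mathbb H_R}\le C\psi^*(R^\nu)\qquad(R\ge1).$$
Assume either that $n=2$, the $a_k$ satisfy (A3) and $0<\nu<\alpha$, or that $A_\infty(P)=P$, $\psi(t)=t^2/2$ and $0<\nu<1$. Then $Dw$ is a constant matrix in $\mathcal S(\mathbb H)$.

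*Proof.* In the first case, $w+\ell_{Q_*}$ is a flat solution for the law $B$. By (2.4), its excess satisfies $\mathcal E(R)\le CR^{\nu p'}$. Letting $R\to\infty$ in Proposition 8 gives $\mathcal E(r)=0$ for every $r$.

In the second case, $w$ solves the linear Stokes system. The classical interior and boundary estimates [Ga, §§IV.4–IV.5], together with (K) and (P), give
$$\sup_{\mathbb H_{R/2}}|\nabla^2w|^2\le CR^{-2}\langle|Dw|^2\rangle_{\mathbb H_R}\le CR^{2\nu-2}.$$
So $w$ is affine in $\mathbb H$. It is also divergence-free and vanishes on $\partial\mathbb H$. ∎

## 5. Curved boundaries and right-hand sides

Choose $r_\Omega>0$ such that, in suitable orthonormal coordinates centred at any boundary point,
$$\Omega\cap B_{r_\Omega}=\{y_n>h(y')\}\cap B_{r_\Omega},\qquad h(0)=0,\qquad |\nabla h(y')|\le\chi(|y'|),$$
where $\chi(r)=(r/r_\Omega)^\mu$. If $\chi(r)\le1/20$, then $\Omega_r(x)$ is star-shaped with respect to a ball of radius $r/8$. Near the boundary one can take $B_{r/8}(x+\frac r2e_n)$. These sets are therefore uniformly John and have measure $\approx r^n$.

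We measure the excess in units of stress. For a set $U$ and $Q\in\mathbb S$, put
$$\mathcal O(U;Q)=g_Q(\lambda),\qquad\text{where }\ \varphi_Q(\lambda)=\langle\varphi_Q(|Du-Q|)\rangle_U.$$
Then
$$\langle|A(Du)-A(Q)|\rangle_U\lesssim\mathcal O(U;Q),\tag{5.1}$$
$$\mathcal O(U;Q')\lesssim\mathcal O(U;Q)+|A(Q)-A(Q')|.\tag{5.2}$$

For (5.1), average the inequality $g_Q(t)\le g_Q(\lambda)+q\varphi_Q(t)/\lambda$ at $t=|Du-Q|$. The case $\lambda=0$ is trivial.

For (5.2), put $t=\lambda+|Q-Q'|$, so that $|Q|+t\approx|Q'|+t$. By (2.3), the number $\lambda'$ belonging to $Q'$ satisfies $\varphi_{Q'}(\lambda')\lesssim\varphi_Q(t)\approx\varphi_{Q'}(t)$. Hence $\lambda'\lesssim t$, and
$$g_{Q'}(\lambda')\lesssim g_Q(t)\lesssim g_Q(\lambda)+g_Q(|Q-Q'|).$$

For each $x\in\Omega$ fix a nearest boundary point $\bar x$, with unit normal $\mathbf n$. Let $\mathcal S(x,r)$ consist of all trace-free symmetric matrices if $r\le|x-\bar x|$, and of the shears $\xi\odot\mathbf n$ with $\xi\perp\mathbf n$ otherwise. Define
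$$X(x,r)=\inf_{Q\in\mathcal S(x,r)}\mathcal O(\Omega_r(x);Q),$$
$$\mathcal D(x,r)=\operatorname{osc}_{p'}(G;\Omega_r(x))+\chi(r)\langle|A(Du)|\rangle_{\Omega_r(x)}.$$

For $U=\Omega_r(x)$ with $\chi(r)\le1/20$, we have
$$\operatorname{osc}_1(A(Du);U)\lesssim X(x,r),\qquad \operatorname{osc}_1(\pi;U)\lesssim X(x,r)+\operatorname{osc}_{p'}(G;U).\tag{5.3}$$
The first bound follows from (5.1). For the second, let
$$T=A(Du)-A(Q)-G+\langle G\rangle_U,\qquad s=\mathcal O(U;Q)+\operatorname{osc}_{p'}(G;U).$$
By (2.2) and (2.4), $\langle\varphi_Q^*(|T|)\rangle_U\lesssim\varphi_Q^*(s)$. Now apply (P) and Jensen's inequality.

**Proposition 10.** There is an integer $N\ge20$, independent of $\Omega$ and $\mu$, such that
$$X(x,r)\le\max_{1\le j\le N}\Big(\tfrac12\,2^{-j\nu}X(x,2^jr)+N\,\mathcal D(x,2^jr)\Big)\tag{5.4}$$
whenever $\chi(2^Nr)\le1/N$ and (1.1) holds within $B_{2^Nr}(x)$, in either of these cases:

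1. $n=2$, (A1)–(A3) hold, and $0<\nu<\alpha$. Here $N=N(p,q,L,\nu)$.
2. $0<\nu<1$ and the law is $1/N$-Newtonian. Here $N=N(n,\nu)$.

*Proof.* Suppose that (5.4) fails for every $N=k\ge20$, for some domain $\Omega^k$, law $A_k$, solution $u_k$, point $x_k$ and radius $r_k$. Rescale so that $r_k=1$, and put $s_k=X(x_k,1)>0$. Then $\chi_k(2^k)\le1/k$, and
$$X(x_k,2^j)\le2^{1+j\nu}s_k,\qquad \mathcal D(x_k,2^j)\le s_k/k\qquad(1\le j\le k).\tag{5.5}$$

After passing to a subsequence, one of two alternatives holds.

* $|x_k-\bar x_k|\to\infty$. Put the origin at $x_k$, and set $J=1$ and $\mathbb H=\mathbb R^n$.
* $|x_k-\bar x_k|<2^J$ for a fixed $J\ge1$. Use the boundary coordinates at $\bar x_k$, and set $\mathbb H=\{y_n>0\}$.

Rotations preserve the assumptions on the law. Below, $C$ may depend on $J$ and $\nu$, but not on $j$ or $k$.

*Step 1: normalization.* Choose $Q_{k,j}\in\mathcal S(x_k,2^j)$ with
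$$\mathcal O(\Omega^k_{2^j}(x_k);Q_{k,j})\le2^{2+j\nu}s_k.$$
By (5.1), $|A_k(Q_{k,j})-A_k(Q_{k,j+1})|\lesssim2^{j\nu}s_k$. Put $Q_k=Q_{k,J}\in\mathcal S(\mathbb H)$. Summing these differences and using (5.2), we get
$$\mathcal O(\Omega^k_{2^j}(x_k);Q_k)\le C2^{j\nu}s_k\qquad(J\le j\le k).$$
Define $\lambda_k$ by $g_{Q_k}(\lambda_k)=s_k$, normalize by (2.5), and put $E_k=(Du_k-Q_k)/\lambda_k$. This field is trace-free, and the last bound becomes
$$\langle\psi_k(|E_k|)\rangle_{\Omega^k_{2^j}(x_k)}\le C\psi_k^*(2^{j\nu})\qquad(J\le j\le k).\tag{5.6}$$

Subtract from the datum its mean over $\Omega^k_2(x_k)$, divide by $s_k$, and call the result $G_k$. By (5.5), $G_k\to0$ in $L^{p'}$ on bounded sets. With the rescaled pressure, $\operatorname{div}(\tilde A_k(E_k)-G_k-\pi_kI)=0$.

*Step 2: the velocity.* In the first alternative, let $w_k=(u_k-Q_ky)/\lambda_k$, minus the rigid motion required in Lemma 5.

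In the second alternative, write $Q_k=\xi_k\odot e_n$ and put
$$w_k=\frac{u_k-(y_n-h_k(y'))\,\xi_k}{\lambda_k}\quad\text{in }\Omega^k.$$
This field vanishes on the boundary, and we extend it by zero. Let $t_k=\chi_k(2^J)\le1/k$. For fixed $R\ge1$ and large $k$,
$$|Dw_k-E_k|\lesssim R\,t_k|Q_k|/\lambda_k\quad\text{in }\Omega^k\cap B_R.$$
By (5.1) and (5.5),
$$g_{Q_k}(t_k|Q_k|)\approx t_k|A_k(Q_k)|\le\mathcal D(x_k,2^J)+Ct_ks_k\le\frac Ck\,g_{Q_k}(\lambda_k).$$
So (2.1) gives $t_k|Q_k|/\lambda_k\to0$. Thus $Dw_k-E_k\to0$ uniformly on bounded sets.

*Step 3: the limit.* Apply Lemma 5 on each $B_R$ and take a diagonal subsequence. By (5.6) and Fatou's lemma, the limit $w$ has the growth required in Corollary 9. In case 2, Lemma 4 gives $A_\infty(P)=P$ and $\psi(t)=t^2/2$. In both cases, therefore, $Dw\equiv P\in\mathcal S(\mathbb H)$.

For large $k$, the matrix $Q_k'=Q_k+\lambda_kP$ belongs to $\mathcal S(x_k,1)$. By (3.1),
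$$\langle F_k(Du_k,Q_k')\rangle_{\Omega^k_1(x_k)}=o(\lambda_ks_k).$$
The numbers $|Q_k'|+\lambda_k$ and $|Q_k|+\lambda_k$ are comparable, with constants depending on $P$. Hence $g_{Q_k'}(\lambda_k)$ is comparable to $s_k$, and $\varphi_{Q_k'}(\lambda_k)$ to $\lambda_ks_k$. By (2.1) and (2.2), it follows that $\mathcal O(\Omega^k_1(x_k);Q_k')=o(s_k)$. This contradicts $X(x_k,1)=s_k$. ∎

## 6. Proofs of Theorems 1 and 2

In case (I) take $\nu=(\alpha+\beta)/2$. In case (II) take $\nu=(1+\beta)/2$ and $\varepsilon(n,\beta)=1/N(n,\nu)$.

**Iteration.** Fix $x\in\Omega$ and $R\le R_0$, where $\chi(R_0)\le1/N$. Put $r_k=2^{-k}R$ and
$$X_k=X(x,r_k),\qquad o_k=\operatorname{osc}_{p'}(G;\Omega_{r_k}(x)),\qquad M_k=\langle|A(Du)|\rangle_{\Omega_{r_k}(x)}.$$
Note that $\Lambda=\mathcal O(\Omega_R(x);0)$. Since $Q=0$ is always admissible, $X_k\le C\Lambda$ for $k\le N$. For $k\ge N$, (5.4) gives
$$2^{k\nu}X_k\le\frac12\max_{i<k}2^{i\nu}X_i+C\max_{i<k}2^{i\nu}\mathcal D(x,r_i).$$
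By induction,
$$X_k\le C2^{-k\nu}\Lambda+C\sum_{i=0}^k2^{-(k-i)\nu}\big(o_i+\chi(R)2^{-i\mu}M_i\big).\tag{6.1}$$

Telescoping the means and using (5.3) gives $M_k\le C(\Lambda+\sum_{i\le k}X_i)$. Summing (6.1) gives
$$\sum_{i\le k}X_i\le C\Big(\Lambda+\sum_{i\le k}o_i+\chi(R)\max_{i\le k}M_i\Big).$$
Decrease $R_0$ so that the last term can be absorbed. Then
$$\max_{i\le k}M_i+\sum_{i\le k}X_i\le C\Big(\Lambda+\sum_{i\le k}o_i\Big).\tag{6.2}$$

**The largest scale.** For a global solution put $s=\operatorname{osc}_{p'}(G;\Omega)$. Testing (1.1) with $u$, and using Young's inequality and (2.4), gives
$$\langle\varphi(|Du|)\rangle_\Omega\lesssim\big\langle\varphi^*(|G-\langle G\rangle_\Omega|)\big\rangle_\Omega\lesssim\varphi^*(s).$$
Together with (P) on $\Omega$, this shows that for $R=R_0$ and every $x$,
$$\Lambda+\langle|A(Du)|\rangle_\Omega+\operatorname{osc}_1(\pi;\Omega)\le C\operatorname{osc}_{p'}(G;\Omega).\tag{6.3}$$

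**Proof of Theorem 1.** The John–Nirenberg inequality on the doubling space $\Omega$ gives
$$\operatorname{osc}_{p'}(G;\Omega_r(x))\le C\omega(r)[G]_\omega.$$
Put $K=[G]_\omega+\Lambda/\omega(R)$. By (6.2) and $\beta\le\mu$,
$$M_i\le CK\sum_{l\le i}\omega(r_l)\le CK\omega(r_i)\sum_{l\le i}2^{(i-l)\mu}\le CK\,2^{i\mu}\omega(r_i).$$
Insert this in (6.1). Since $\omega(r_i)\le c_\omega2^{(k-i)\beta}\omega(r_k)$ and $\beta<\nu$, we obtain $X_k\le CK\omega(r_k)$. Now (5.3) gives (1.4).

For a global solution take $R=R_0$. The right side of (6.3) is at most $C\omega(R_0)[G]_\omega$. Thus (1.4) handles the radii $r\le R_0$, and (6.3) handles the larger radii. This proves (1.3).

For $\omega=r^\beta$, Campanato's characterization gives the Hölder continuity of $A(Du)$ and $\pi$. In particular $Du$ is bounded. On bounded sets, (A1) and (A2) give $|A(P)-A(Q)|\ge c|P-Q|^{q-1}$. Hence $Du\in C^{0,\beta/(q-1)}(\overline\Omega)$. Applying (K) on the sets $\Omega_r(x)$ transfers this to $\nabla u$. ∎

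**Proof of Theorem 2.** Let $x$ be a Lebesgue point of $A(Du)$ and $\pi$. Telescope their means over the sets $\Omega_{r_k}(x)$, with $R=R_0$. By (5.3), (6.2) and (6.3), the left side of (1.5) is at most
$$C\Big(\operatorname{osc}_{p'}(G;\Omega)+\sum_k o_k\Big).$$
This is bounded by a multiple of the integral in (1.5).

Now let $f\in L^{n,1}(\Omega)$, extended by zero, and let $v$ be its Newtonian potential, so that $-\Delta v=f$. The symmetric field $G=2Dv-(\operatorname{div}v)I$ satisfies $-\operatorname{div}G=f$. Calderón–Zygmund theory and interpolation give $\|\nabla G\|_{L^{n,1}(\mathbb R^n)}\le C\|f\|_{L^{n,1}}$.

Choose $s\in(1,n)$ with $ns/(n-s)\ge p'$. Let $H^{**}(t)$ be the mean over $(0,t)$ of the decreasing rearrangement of $H=|\nabla G|^s$. By the Sobolev–Poincaré inequality,
$$\operatorname{osc}_{p'}(G;\Omega_r(x))\le Cr\,H^{**}(|B_r|)^{1/s}=:\varpi(r)\qquad(r\le2\operatorname{diam}\Omega).$$
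Since $n/s>1$, the map $H\mapsto H^{**}$ is bounded on $L^{n/s,1/s}$. Hence $\int_0^\infty\varpi(r)\,dr/r\le C\|f\|_{L^{n,1}}$, which gives the asserted bound.

The majorant $\varpi$ does not depend on $x$. By (6.1) and (6.2), the series $\sum_k(X_k+o_k)$ therefore converges uniformly in $x$. So the means of $A(Du)$ and $\pi$ over $\Omega_{r_k}(x)$ converge uniformly. Each of these means is uniformly continuous in $x$, and continuity on $\overline\Omega$ follows. ∎

## 7. Proof of Theorem 3

We first construct the fields and then fit a law to them, as in the counterexamples for elliptic systems [SY, MoS]. The fitting uses Minty's correspondence between monotone maps and contractions.

**The fields.** Let $n=3$, $r=|x|$, $\hat x=x/r$ and $Y=x_1x_2x_3$. For $d\in(-1,0]$ put
$$c=\frac{3(1-d)}{3+d},\qquad s=\frac{2(d-1)(d-3)}{d+2},$$
$$u=r^{d-1}\nabla Y+c\,r^{d-3}Yx,\qquad S=r^{d-1}\nabla^2Y+s\,r^{d-3}Y\big(\hat x\otimes\hat x-\tfrac13I\big).$$
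Since $Y$ is harmonic and homogeneous of degree three, for $x\ne0$ we have
$$\operatorname{div}u=\big(3(d-1)+c(d+3)\big)r^{d-3}Y=0,$$
$$\operatorname{div}(r^{d-1}\nabla^2Y)=2(d-1)r^{d-3}\nabla Y,\qquad \operatorname{div}(r^{d-5}Y\,x\otimes x)=(d+2)r^{d-5}Yx.$$
It follows that
$$\operatorname{div}S=\nabla\pi,\qquad \pi=\big(2(d-1)-s/3\big)r^{d-3}Y.$$
The fields $\nabla u$, $S$ and $\pi$ are homogeneous of degree $d>-1$. They therefore lie in $L^2_{\rm loc}$, and the equations hold across the origin.

**A contraction inequality.** Define the one-homogeneous maps
$$E_d(y)=|y|\,Du(\hat y),\qquad S_d(y)=|y|\,S(\hat y).$$
For $d=0$ we have $c=1$ and $s=3$, and differentiation gives
$$E_0=\nabla^2Y-\Gamma,\qquad S_0=\nabla^2Y+\Gamma,\qquad \Gamma(y)=3|y|^{-2}Y(y)\big(\hat y\otimes\hat y-\tfrac13I\big).$$
The map $\nabla^2Y$ is linear, and $|\nabla^2Y(y)|=\sqrt2\,|y|$.

On the unit sphere, $|\nabla(|y|^{-2}Y)|^2=|\nabla Y|^2-8Y^2$. So for $|y|=|\xi|=1$,
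$$|\partial_\xi\Gamma|^2=6\big(\partial_\xi(|y|^{-2}Y)\big)^2+18Y^2|\partial_\xi\hat y|^2\le6|\nabla Y|^2-30Y^2<2.$$
The last inequality holds because $|\nabla Y|^2=\sum_{i<j}y_i^2y_j^2\le1/3$, with equality only when every $y_i^2=1/3$, in which case $Y\ne0$. By compactness and homogeneity, $\operatorname{Lip}\Gamma<\sqrt2$.

As $d\to0$, the Lipschitz constants of $E_d-E_0$ and $S_d-S_0$ tend to zero. We can therefore fix $d<0$ and $k<1$ such that $S_d+E_d$ is bi-Lipschitz onto its image and
$$|(S_d-E_d)(y)-(S_d-E_d)(z)|\le k\,|(S_d+E_d)(y)-(S_d+E_d)(z)|$$
for all $y,z\in\mathbb R^3$.

**The law.** By Kirszbraun's theorem there is a $k$-Lipschitz map $\Phi:\mathbb S\to\mathbb S$ with $\Phi(S_d+E_d)=S_d-E_d$. In particular $\Phi(0)=0$. By the contraction principle, the equation
$$A(P)-P=\Phi(A(P)+P)$$
defines a unique map $A$, and $A(0)=0$. Its increments satisfy $|\Delta A-\Delta P|\le k|\Delta A+\Delta P|$, that is,
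$$\Delta A:\Delta P\ge\frac{1-k^2}{2(1+k^2)}\big(|\Delta A|^2+|\Delta P|^2\big).$$
So $A$ satisfies (A1)–(A3) with $a\equiv1$.

Since $Du(x)=E_d(r^d\hat x)$ and $S(x)=S_d(r^d\hat x)$, uniqueness gives $A(Du)=S$. Thus $(u,\pi)$ solves the system with $G=0$.

The quantities $|S|$, $|S+Du|$ and $r^d$ are comparable. Hence $A(Du)\notin L^t(B_{1/2})$ for $t\ge3/|d|$. By the John–Nirenberg inequality, $A(Du)\notin\mathrm{BMO}(B_1)$.

For $n>3$, take the fields independent of $x_4,\dots,x_n$, pad $u$ and $S$ with zeros, and apply Kirszbraun's theorem in the larger space $\mathbb S$. ∎
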